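\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rsc}{\rho^{\mathrm{sc}}}
\newcommand{\bod}{b^{\mathrm{od}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scal}[2]{\langle #1|#2\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
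\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\slim}{s-lim}

\title[Strong interactions and bound states]{Self-consistent Landauer--B\"uttiker steady states with strong interactions or bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hartree dynamics of a finite sample coupled to tight-binding leads. Cornean and Marcelli proved convergence to a steady state when there are no bound states and the interaction is small compared with the resonance widths. We lift each of these restrictions at positive temperature. First, we prove convergence up to an explicit interaction strength which need not shrink with the tunneling amplitude, and at any strength for chains and strips whose leads have a wide enough band. Here the bias must be small unless the contacts are proportional, as for a single dot. Second, for weak interactions we prove convergence with one bound state at any bias, and with any number of bound states under a Fermi golden rule condition and the previous restriction on the bias. In all cases the steady currents are given exactly by the Landauer--B\"uttiker formula of the limiting mean-field Hamiltonian.
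\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{The problem and earlier work}
The Landauer--B\"uttiker formula presupposes that a sample connected to several reservoirs settles into a steady state. For independent fermions this follows from scattering theory \cite{AJPP,N}. Bound states are the exception: they remember the initial state and produce undamped oscillations \cite{St,KSKG}. For fermions which interact inside the sample, convergence is known when there are no bound states and the interaction is small; see \cite{CMP} and its references.

This paper concerns the mean-field model. Nier \cite{Ni} constructed the dynamics and self-consistent stationary states in a continuous setting. Convergence in time was proved by Cornean and Marcelli \cite[Theorem 1.5]{CM} for tight-binding systems. They assume an integrable dispersive estimate, which excludes bound states, and a coupling constant below a threshold $\lambda_0$. This threshold is at most of the order of the resonance width $\tau^2/t_c$, where $\tau$ is the tunneling amplitude and $4t_c$ is the band width of the leads. In \cite[Remark 1.6]{CM} they list strong interactions and bound states as open problems. We know of no later convergence theorem in either case. The asymptotic stability results for infinitely many fermions in \cite{LS2,NY} concern small perturbations of translation-invariant states.

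\subsection{What is added here?}
Theorem \ref{thm:strong} treats strong interactions. The ratio $\lambda/\lambda_0$ may be arbitrarily large, and there may be several steady states. Theorem \ref{thm:bound} treats bound states. It shows in particular that an arbitrarily weak interaction can damp the oscillations of the linear theory, which were expected in \cite{KSKG} to survive in mean-field models. Both theorems allow every initial state of the sample. Proposition \ref{prop:six} recovers the theorem of \cite{CM}, under its own hypotheses, on a larger interval. Corollary \ref{cor:LB} identifies the transmission coefficient exactly as that of a linear Hamiltonian; in \cite[Corollary 1.10]{CM} this is done up to $\Or(\lambda^2)$. The cases which remain open are listed in Remark \ref{rem:open}.

The main step is to prove that the time derivative of the Hartree potential is square integrable. For this we estimate one Hilbert--Schmidt norm from above by an entropy inequality, and from below by the radiation emitted into the leads.

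Several ingredients have known origins. The entropy inequality is a form of passivity \cite{PW}; relative entropy and Klein's inequality were used for the Hartree equation by Lewin and Sabin \cite{LS1}. Deducing attraction from the finiteness of the total radiation is the strategy of \cite{KK}. The passage from resolvent bounds to observability is standard \cite{BZ}, and the forcing condition below is the zero forcing of \cite{BDHSY}. Damping by a non-linear Fermi golden rule goes back to \cite{Si,SW}; see \cite{CuM} for many eigenvalues. Section \ref{sec:bound} uses Kato's adiabatic evolution \cite{Ka}; for adiabatic limits in linear transport see \cite{CDP}.

The two theorems are proved in Sections \ref{sec:strong} and \ref{sec:bound}, and the remaining statements in Section \ref{sec:cor}. Appendix \ref{app} contains the linear estimates.

\subsection{The configuration space}
We use the model of \cite{CM}, with finitely many leads labelled by $a$. The Hilbert space is $\bigoplus_a\ell^2(\{0,1,\dots\})\oplus\C^N$, and $\zeta_1,\dots,\zeta_N$ is the standard basis of the sample $\C^N$. The projections on lead $a$, on all leads and on the sample are $\Pi_a$, $\Pi_L$ and $\Pi_s$. On each lead, $(h_a\psi)(n)=t_c(\psi(n+1)+\psi(n-1))$ with $\psi(-1)=0$ and $t_c>0$. Its spectrum is $\Sigma:=[-2t_c,2t_c]$. Put
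\[
H_L:=\bigoplus_a h_a\oplus0,\qquad h_\tau:=\tau\sum_a\big(\ket{S_a}\bra{L_a}+\ket{L_a}\bra{S_a}\big),\qquad H:=H_L+h_s+h_\tau .
\]
Here $\tau>0$, $h_s$ is a Hermitian matrix on the sample, $S_a\in\C^N$, and $L_a\ne0$ has finite support in lead $a$. The spectral density $\varrho_a$ of $L_a$ for $h_a$ is continuous, vanishes outside $\Sigma$, and has finitely many zeros in $\Sigma$.

For $v\in\C^N$ let $D(v):=\sum_jv_j\ket{\zeta_j}\bra{\zeta_j}$. For an operator $B$ let $\diag B:=(\scal{\zeta_j}{B\zeta_j})_{j}\in\C^N$. The Feshbach matrix
\[
S(z):=h_s-z-\tau^2\sum_a\scal{L_a}{(h_a-z)^{-1}L_a}\,\ket{S_a}\bra{S_a},\qquad \im z>0,
\]
extends continuously to the real axis, where
\[
\Gamma(E):=-\im S(E)=\pi\tau^2\sum_a\varrho_a(E)\ket{S_a}\bra{S_a}\ge0 .
\]
For $v\in\R^N$ we set
\[
H_v:=H+D(v),\qquad S(z,v):=S(z)+D(v),\qquad W_v:=\slim_{t\to\infty}\ex^{-\iu tH_v}\ex^{\iu tH_L}\Pi_L .
\]
The wave operators $W_v$ exist and are complete because $H_v-H_L$ has finite rank \cite{Y}.

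\subsection{The initial state and the dynamics}
Let $f_a(E)=(\ex^{\beta_a(E-\mu_a)}+1)^{-1}$. Except in Proposition \ref{prop:six} and its consequences, we assume $0<\beta_a<\infty$. The initial state is $\rho_i:=\bigoplus_af_a(h_a)\oplus\rho_s$, where $0\le\rho_s\le1$ is arbitrary. Given $\lambda\ge0$ and a real $N\times N$ matrix $\nu$, the Hartree equation is
\begin{equation}\label{eq:hartree}
\iu\dot\rho(t)=[H_{v(t)},\rho(t)],\qquad v(t):=\lambda\nu\,n(t),\qquad n(t):=\diag\rho(t),\qquad\rho(0)=\rho_i .
\end{equation}
We write $V(t):=D(v(t))$ and $H(t):=H_{v(t)}$. There is a unique global solution $\rho(t)=U(t)\rho_iU(t)^*$, where $U$ is unitary and norm $C^1$, with $\iu\dot U=H(t)U$ and $U(0)=1$ \cite[Proposition A.3]{CM}. Put
\[
u:=\lambda\max_j\sum_k|\nu_{jk}|,\qquad \K:=[-u,u]^N .
\]
Since $0\le\rho(t)\le1$, we have $v(t)\in\K$. As in \cite{CM}, $\rho(t)\to\rho_\infty$ means that $\Tr(\rho(t)O)\to\Tr(\rho_\infty O)$ for every trace class $O$. The scattering state of a frozen potential is
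\[
\rsc_v:=W_v\rho_iW_v^* .
\]
It commutes with $H_v$ and does not depend on $\rho_s$.

To measure the bias we fix a \emph{reference distribution} $f$, by which we mean a finite convex combination of Fermi--Dirac functions of positive temperature. We put
\[
\delta:=\max_a\norm{f_a-f}_{C^2(\Sigma)} .
\]
We call the leads \emph{balanced} in either of two cases:
\begin{itemize}
\item $f_a=f$ for all $a$;
\item the contacts are \emph{proportional}, that is, the $L_a$ are copies of one sequence and $S_a=c_aS_*$ with $\sum_a|c_a|^2=1$, and $f=\sum_a|c_a|^2f_a$.
\end{itemize}
The second case puts no restriction on the differences between the $\beta_a$ or the $\mu_a$.

Throughout, $J$ is the multiplication by $(1+n)^{-4}$ on the leads and by $1$ on the sample, and $\kappa(t):=(1+|t|)^{-3/2}$. Note that $\kappa*\kappa\le C\kappa$, and that $\norm{J(\rho(t)-\rho_\infty)J}\to0$ implies $\rho(t)\to\rho_\infty$. The trace and Hilbert--Schmidt norms are $\norm\cdot_1$ and $\norm\cdot_2$. We write $\norm\cdot_T$ for the norm of $L^2([0,T])$, taken with the Euclidean norm for vectors and with $\norm\cdot_2$ for operators. Constants $C$ never depend on time variables or on $\rho_s$.

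\subsection{The main results}
The threshold of \cite{CM} is
\[
\lambda_0:=\frac1{12|\nu|_1M},\qquad|\nu|_1:=\sum_{j,k}|\nu_{jk}|,\qquad M:=\max_{j,k}\int_0^\infty|\scal{\zeta_j}{\ex^{\iu tH}\zeta_k}|\di t .
\]
Ours is expressed through
\begin{equation}\label{eq:d}
d:=\inf\big\{\norm{S(E)\varphi}:\ E\in\R,\ \varphi\in\C^N,\ \norm\varphi=1,\ \Gamma(E)\varphi=0\big\}.
\end{equation}
Only vectors which do not radiate enter this infimum, so narrow resonances need not make it small.

We call the contacts \emph{forcing} if each $L_a$ is the end site $\ket{0_a}$ of its lead and the sites of the sample can be ordered so that:
\begin{itemize}
\item the $S_a$ span the same space as $\zeta_1,\dots,\zeta_r$ for some $r\ge1$;
\item for each $k>r$ there is $j<k$ with $(h_s)_{jk}\neq0$ and $(h_s)_{jl}=0$ for all $l>k$.
\end{itemize}
Examples are a nearest-neighbour chain contacted at one or both ends, and a rectangular strip with a lead at each site of one side.

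\begin{assumption}\label{as:strong}
The matrix $\nu$ is symmetric, and one of the following holds.

\noindent{\rm(A)} $2u<d$.

\noindent{\rm(B)} The contacts are forcing, $\tau^2\le\Gamma_0t_c$ and $t_c\ge t_*$. Here $\lambda$ and $\Gamma_0$ are arbitrary, and $t_*$ is a finite constant depending only on $h_s$, the $S_a$, $\Gamma_0$ and $u$. It is fixed in the proof of Proposition \ref{prop:obs}.
\end{assumption}

Let $\mathcal E_f\subset\K$ be the zero set of
\[
\Phi_0(v):=v-\lambda\nu\diag f(H_v),\qquad v\in\R^N.
\]
It is compact, and non-empty by Brouwer's theorem. We call it \emph{non-degenerate} if $\Phi_0'$ is invertible at each of its points. It is then finite.

\begin{theorem}[Strong interactions]\label{thm:strong}
Let Assumption \ref{as:strong} hold, and let $f$ be a reference distribution.

\noindent{\rm(a)} If the leads are balanced, then $\dot v\in L^2([0,\infty))$, $\operatorname{dist}(v(t),\mathcal E_f)\to0$ and $\rho(t)-\rsc_{v(t)}\to0$.

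\noindent{\rm(b)} Let $\mathcal E_f$ be non-degenerate. There is $\delta_0>0$, depending only on $H,\lambda,\nu,f$, such that if the leads are balanced or $\delta\le\delta_0$, then for every $\rho_s$
\begin{equation}\label{eq:limit}
v(t)\to v_\infty,\qquad\rho(t)\to\rho_\infty=\rsc_{v_\infty},\qquad v_\infty=\lambda\nu\diag\rho_\infty .
\end{equation}
If $f_a=f$ for all $a$, then $\rho_\infty=f(H_{v_\infty})$.

\noindent{\rm(c)} The set $\mathcal E_f$ is non-degenerate for Lebesgue almost every choice of the diagonal of $h_s$. If $\lambda\nu+\norm{f'}_\infty^{-1}$ is positive definite, in particular if $\nu$ is positive semidefinite, then $\mathcal E_f$ is a single non-degenerate point and the limit in {\rm(b)} does not depend on $\rho_s$.
\end{theorem}

\begin{remark}\label{rem:compare}
We compare this with \cite{CM}.
\begin{itemize}
\item The dispersive hypothesis \cite[Assumption 1.3]{CM} asks that $t\mapsto\scal{\varphi}{\ex^{\iu tH}\psi}$ be integrable for finitely supported $\varphi,\psi$. It implies $d>0$, because the entries of $S(z)^{-1}=\Pi_s(H-z)^{-1}\Pi_s$ are bounded by $M$.
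\item If $h_s\varphi=E\varphi$, then $\norm{S(E)\varphi}\le C\tau^2t_c^{-1}\norm\varphi$. Hence $\lambda_0=\Or(\tau^2/t_c)$. Suppose on the other hand that $L_a=\ket{0_a}$, that $\norm{h_s}<2t_c$, and that no eigenvector of $h_s$ is orthogonal to all $S_a$. For $|E|<2t_c$ the vectors in \eqref{eq:d} are orthogonal to all $S_a$ and satisfy $S(E)\varphi=(h_s-E)\varphi$. So $d$ stays bounded away from zero as $\tau\to0$.
\item For the single dot of \cite[Remark B.3]{CM} one has $N=1$, $h_s=\alpha$, $S_1=S_2=\zeta_1$ and $L_a=\ket{0_a}$. Take $\nu=1$. Then $\lambda_0\le\tau^2/(6t_c)$. Theorem \ref{thm:strong} gives convergence to a unique steady state, at every bias, for
\[
\lambda<t_c-|\alpha|/2-\tau^2/t_c .
\]
\item For the same dot take $\nu=-1$, $\alpha=\lambda/2$, $\mu_a=0$, $\beta_a=\beta$ and $4/\beta<\lambda<4t_c/5$. As $\tau\to0$ the equation $\Phi_0=0$ tends to $n=f(\lambda/2-\lambda n)$, which has three simple solutions. Thus (A) includes systems with several steady states.
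\end{itemize}
\end{remark}

We now allow bound states.

\begin{assumption}\label{as:bound}
The matrix $S(E)$ is invertible for all $E\in\Sigma$.
\end{assumption}

This excludes embedded eigenvalues and threshold resonances, but not eigenvalues outside $\Sigma$. Let $E_1,\dots,E_p$ be these eigenvalues of $H$, with multiplicity, and let $\phi_1,\dots,\phi_p$ be orthonormal eigenvectors. The local density of states is $\sigma(E):=\pi^{-1}S(E)^{-1}\Gamma(E)(S(E)^{-1})^*$ on $\Sigma$, and zero elsewhere. For $j\ne k$ put $\omega_{jk}:=E_j-E_k$, $q_{jk}:=\nu\diag(\ket{\phi_j}\bra{\phi_k})$ and
\begin{equation}\label{eq:FGR}
\gamma_{jk}:=2\pi\int_\R\Tr\big(D(q_{jk})^*\sigma(E+\omega_{jk})D(q_{jk})\sigma(E)\big)\di E\ \ge0 .
\end{equation}
This number measures how strongly an oscillation between $\phi_j$ and $\phi_k$ couples to particle--hole pairs in the band. For $b\in[0,1]^p$ and small $v$ put
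\[
\rho_{v,b}:=\rsc_v+\sum_{j=1}^pb_j\ket{\phi_j(v)}\bra{\phi_j(v)},
\]
where $\phi_j(v)$ is the normalized eigenvector of $H_v$ which continues $\phi_j$. The eigenvalues will be simple whenever we use this notation.

\begin{theorem}[Bound states]\label{thm:bound}
Let Assumption \ref{as:bound} hold.

\noindent{\rm(a)} Let $p\le1$, with arbitrary $\nu$ and arbitrary bias. There is $\lambda_1>0$ such that for $0\le\lambda\le\lambda_1$ and every $\rho_s$
\begin{equation}\label{eq:limitb}
v(t)\to v_\infty,\qquad\rho(t)\to\rho_\infty=\rho_{v_\infty,b_\infty},\qquad v_\infty=\lambda\nu\diag\rho_\infty
\end{equation}
for some $b_\infty\in[0,1]^p$. Moreover $\norm{J(\rho(t)-\rho_\infty)J}\le C(1+t)^{-3/2}$. If $p=1$, then $b_\infty=\scal{\phi_1}{\rho_i\phi_1}+\Or(\lambda)$, so the limit does depend on $\rho_s$.

\noindent{\rm(b)} Let $p\ge2$ and let $\nu$ be symmetric. Suppose that the $\omega_{jk}$, $j\neq k$, are pairwise distinct and that all $\gamma_{jk}>0$. For each reference distribution $f$ there is $\delta_0>0$ with the following property. If the leads are balanced or $\delta\le\delta_0$, there is $\lambda_1>0$ such that \eqref{eq:limitb} holds for $0<\lambda\le\lambda_1$ and every $\rho_s$.

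\noindent{\rm(c)} We have $\gamma_{jk}>0$ whenever $|\omega_{jk}|<4t_c$ and $\scal{S_a}{D(q_{jk})S_{a'}}\neq0$ for some $a,a'$.
\end{theorem}

The value $\lambda=0$ must be excluded in (b), since then $\scal{\phi_j}{\rho(t)\phi_k}=\ex^{-\iu t\omega_{jk}}\scal{\phi_j}{\rho_i\phi_k}$. For an example, take a nearest-neighbour chain with $S_1=\zeta_1$, $S_2=\zeta_N$ and $\nu$ the identity. Let the eigenvalues of $h_s$ lie in $(2t_c,6t_c)$ and have distinct differences, and let $\tau$ be small. Then $p=N$. Since $S(E_j)$ is tridiagonal, $\scal{\zeta_1}{\phi_j}\ne0$, so (c) applies with $a=a'=1$.

\begin{proposition}\label{prop:six}
Assume the dispersive hypothesis of \cite{CM}, with arbitrary $\nu$, $\mu_a$ and $0<\beta_a\le\infty$. For $0\le\lambda<6\lambda_0$, \eqref{eq:limit} holds with a limit independent of $\rho_s$. If all $f_a$ are equal, then $\rho_\infty=f_a(H_{v_\infty})$.
\end{proposition}

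The current into lead $a$ is the finite rank observable $I_a:=\iu[H,\Pi_a]$.

\begin{corollary}\label{cor:LB}
Let $\mathcal T_{aa'}(E,v):=\tau^4\varrho_a(E)\varrho_{a'}(E)|\scal{S_a}{S(E,v)^{-1}S_{a'}}|^2$. In Theorem \ref{thm:strong}{\rm(b)}, Theorem \ref{thm:bound}{\rm(a),(b)} and Proposition \ref{prop:six},
\begin{equation}\label{eq:LB}
\lim_{t\to\infty}\Tr(\rho(t)I_a)=2\pi\sum_{a'\ne a}\int_\Sigma\big(f_{a'}(E)-f_a(E)\big)\,\mathcal T_{aa'}(E,v_\infty)\di E .
\end{equation}
\end{corollary}

The last statement follows from the entropy estimate alone. It needs no hypothesis on $H$ or $\lambda$.

\begin{corollary}\label{cor:zero}
If $\nu$ is symmetric and all leads have the same positive temperature and the same chemical potential, then $T^{-1}\int_0^T\Tr(\rho(t)I_a)\di t=\Or(T^{-1/2})$.
\end{corollary}

\begin{remark}\label{rem:open}
We do not settle the two open problems in full generality. Both theorems need positive temperature, and $\delta_0$ is not claimed to be uniform in $\tau$. We do not treat bound states together with strong interactions, nor the case $\gamma_{jk}=0$. For non-proportional contacts, large bias is covered only by Theorem \ref{thm:bound}(a) and Proposition \ref{prop:six}. Some restriction is to be expected there, since simulations of a closely related biased dimer show self-sustained Hartree--Fock oscillations \cite{KUS}.
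\end{remark}

\section{Proof of Theorem \ref{thm:strong}}\label{sec:strong}

\subsection{An entropy estimate}
The central object is the self-adjoint trace class operator
\begin{equation}\label{eq:A}
A(t):=U(t)^*H(t)U(t)-H_L=H(0)-H_L+\int_0^tU(s)^*\dot V(s)U(s)\di s .
\end{equation}
Its operator norm is bounded uniformly in $t$. The bias enters through
\[
R:=\bigoplus_a(f_a-f)(h_a)\oplus0,\qquad R(t):=U(t)RU(t)^*,\qquad\W(T):=\int_0^T\Tr\big(R(t)\dot V(t)\big)\di t .
\]

\begin{lemma}\label{lem:entropy}
Let $\nu$ be symmetric, with $H$ and $\lambda$ arbitrary. Then
\[
\norm{A(T)}_2^2\le C(1+|\W(T)|),
\]
where $C$ is independent of the $f_a$, and uniform for bounded $\lambda$. If the leads are balanced, then $\W=0$.
\end{lemma}

\begin{proof}
Let $B$ and $A$ be self-adjoint, $B$ bounded and $A$ trace class. Left multiplication by $B+A$ and right multiplication by $B$ are commuting self-adjoint operators on the Hilbert--Schmidt class. Let $\mathsf m$ be their joint spectral measure in the vector $A$. It is positive, has mass $\norm A_2^2$, and
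\begin{equation}\label{eq:klein}
\Tr\big((f(B+A)-f(B))A\big)=\int\frac{f(x)-f(y)}{x-y}\di\mathsf m(x,y).
\end{equation}
This holds for polynomials by telescoping, and in general by approximation in $C^1$.

Put $G(A):=\int_0^1\Tr(f(H_L+sA)A)\di s$, so that $|G(A)|\le\norm A_1$. Along every trace norm $C^1$ path,
\[
G(A_t)-G(A_0)=\int_0^t\Tr\big(f(H_L+A_s)\dot A_s\big)\di s .
\]
Indeed, for a polynomial $f=F'$ we have $G(A)=\Tr(F(H_L+A)-F(H_L))$, and the identity passes to uniform limits. For both paths $A(t)$ and $H(t)-H_L$ the integrand equals $\Tr(f(H(s))\dot V(s))$, and the paths start at the same point. Hence $|G(A(t))|=|G(H(t)-H_L)|\le C$.

The spectra of $H_L+sA(T)$, $0\le s\le1$, lie in a fixed compact interval, on which $f'\le-c<0$. By \eqref{eq:klein},
\[
\frac c2\norm{A(T)}_2^2\le\Tr\big(f(H_L)A(T)\big)-G(A(T)).
\]
Now write $f(H_L)=\rho_i-R-(\rho_s-f(0)\Pi_s)$. The last term has trace norm at most $N$, so its contribution is bounded. The contribution of $\rho_i$ is bounded because $\Tr(\rho_i\dot A)=n\cdot\dot v=\frac\lambda2\frac{\mathrm d}{\mathrm dt}(n\cdot\nu n)$. Finally $\Tr(RA(T))=\Tr(RA(0))+\W(T)$. This proves the inequality.

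If all $f_a=f$, then $R=0$. For proportional contacts and $\zeta\in\C^N$, Duhamel's formula gives
\[
\Pi_aU(t)^*\zeta=\iu\tau\int_0^t\ex^{\iu sh_a}L_a\,\scal{S_a}{U(s)U(t)^*\zeta}\di s=\bar c_a\psi ,
\]
with a sequence $\psi$ which does not depend on $a$. Since $\sum_a|c_a|^2(f_a-f)=0$, we get $\scal\zeta{R(t)\zeta}=0$.
\end{proof}

To estimate $\W$ we shall split $v(t)=\bar v(t)+w(t)$, with $\bar v$ Lipschitz and $|\bar v|\le C$. For $g\in C^1(\K;\R^N)$, integration by parts in the term containing $\dot w$ gives
\begin{equation}\label{eq:work}
\Big|\int_0^Tg(v)\cdot\dot v\di t\Big|\le C\norm g_{C^1}\Big(1+\int_0^T|\dot{\bar v}|\di t+\norm{\dot v}_T\norm w_T\Big).
\end{equation}

\subsection{An observability estimate}
By Plancherel's theorem,
\begin{equation}\label{eq:smooth}
\int_\R|\scal{L_a}{\ex^{-\iu th_a}\psi}|^2\di t\le2\pi\norm{\varrho_a}_\infty\norm\psi^2 .
\end{equation}

\begin{proposition}\label{prop:obs}
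Under Assumption \ref{as:strong}, the matrix $S(E,v)$ is invertible for all $E\in\R$ and $v\in\K$. Moreover, with $C$ independent of the $f_a$,
\begin{equation}\label{eq:obs}
\norm{\dot v}_T\le C\big(1+\norm{A(T)}_2\big),\qquad\int_0^\infty\norm{\Pi_sU(t)\psi}^2\di t\le C\norm\psi^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: invertibility.} Let $S(E,v)\varphi=0$. The imaginary part of $\scal\varphi{S(E,v)\varphi}$ gives $\Gamma(E)\varphi=0$. In case (A), $d\norm\varphi\le\norm{S(E)\varphi}\le u\norm\varphi$, so $\varphi=0$.

In case (B) we use $|\scal{0_a}{(h_a-z)^{-1}0_a}|\le1/t_c$, which follows from \eqref{eq:green}. We require $2t_*>\norm{h_s}+u+\Gamma_0\sum_a\norm{S_a}^2$, which settles $|E|\ge2t_c$. If $|E|<2t_c$, then $\varphi_1=\dots=\varphi_r=0$ and $(h_s+D(v)-E)\varphi=0$. The forcing condition gives $\varphi_k=0$ for $k=r+1,\dots,N$ in turn.

\emph{Step 2: reduction to one inequality.} Consider a $C^1$ family of Hilbert--Schmidt operators with
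\begin{equation}\label{eq:Y}
\iu\dot Y=H(t)Y+F,\qquad F=\Pi_sF .
\end{equation}
Write $y:=\Pi_sY$, $y_j:=\bra{\zeta_j}Y$ and $F_j:=\bra{\zeta_j}F$. Suppose that
\begin{equation}\label{eq:F}
\norm F_2\le u\norm y_2,\qquad|F_jy_k^*|\le u\norm y_2\norm{y_j}\quad\text{for all }j,k .
\end{equation}
We shall prove
\begin{equation}\label{eq:claim}
\norm y_T\le CY_*,\qquad Y_*:=\norm{Y(0)}_2+\norm{Y(T)}_2 .
\end{equation}
The choice $Y=U\ket\psi\bra\psi$, $F=0$ then gives the second estimate in \eqref{eq:obs}.

For the first, take $Y=UA$, which solves \eqref{eq:Y} with $F=\iu\dot VU$. The operator $X:=YU^*=H(t)-UH_LU^*$ is self-adjoint. Since $\rho_i$ commutes with $H_L$, we have $\iu\dot\rho=[X,\rho-\frac12]$. As $\norm{\rho-\frac12}\le\frac12$, this gives $|\dot n_j|\le\norm{X\zeta_j}=\norm{y_j}$. The symmetric matrix $\lambda\nu$ has norm at most $u$, so
\[
\norm F_2=|\dot v|\le u\norm y_2,\qquad|F_jy_k^*|=|\dot v_j|\,|\scal{X\zeta_j}{\zeta_k}|\le u\norm y_2\norm{y_j}.
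\]
Thus \eqref{eq:F} holds, and \eqref{eq:claim} implies the first estimate in \eqref{eq:obs}.

\emph{Step 3: radiation.} Write $\hat Y(z):=\int_0^T\ex^{\iu tz}Y(t)\di t$, and likewise for other functions. The lead components of \eqref{eq:Y} give
\begin{equation}\label{eq:lead}
\ex^{\iu th_a}\Pi_aY(t)-\Pi_aY(0)=-\iu\tau\int_0^t\ex^{\iu sh_a}\ket{L_a}\bra{S_a}y(s)\di s .
\end{equation}
At $t=T$ the squared Hilbert--Schmidt norm of the right side is $\tau^2\int\varrho_a(E)\norm{\bra{S_a}\hat y(E)}^2\di E$. Summing over $a$,
\begin{equation}\label{eq:rad}
\int_\R\norm{\Gamma(E)^{1/2}\hat y(E)}_2^2\di E\le\pi Y_*^2 .
\end{equation}

\emph{Step 4: case {\rm(A)}.} Put $K:=Vy+F$, so that $\norm K_T\le2u\norm y_T$. Integration by parts in \eqref{eq:Y} gives
\begin{equation}\label{eq:FT}
(H-z)\hat Y(z)=B(z)-\hat K(z),\qquad B(z):=\iu\big(\ex^{\iu Tz}Y(T)-Y(0)\big).
\end{equation}
For $\im z>0$ we eliminate the lead components and obtain
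\[
S(z)\hat y(z)+\hat K(z)=\Pi_sB(z)-h_\tau(H_L-z)^{-1}\Pi_LB(z).
\]
Let $I:=\{E:|E|\le\norm H+d\}$. By \eqref{eq:smooth} and Plancherel's theorem, the right side, as a function of $\re z\in I$, has $L^2$ norm at most $CY_*$, uniformly in $\im z>0$. The left side is continuous up to the real axis, so it obeys the same bound there.

Fix $d'\in(2u,d)$. On the compact set of pairs $(E,\varphi)$ with $E\in I$, $\norm\varphi=1$ and $\norm{S(E)\varphi}\le d'$, the continuous function $\scal\varphi{\Gamma(E)\varphi}$ has no zero. Therefore
\[
d'^2\norm\varphi^2\le\norm{S(E)\varphi}^2+C\norm{\Gamma(E)^{1/2}\varphi}^2,\qquad E\in I,\ \varphi\in\C^N .
\]
We sum this over the columns of $\hat y(E)$ and use \eqref{eq:rad}. For $E\notin I$ we use instead \eqref{eq:FT}, which gives $\norm{\hat y(E)}_2\le(\norm{\hat K(E)}_2+Y_*)/(|E|-\norm H)$. Altogether,
\[
d'\norm{\hat y(E)}_2\le\norm{\hat K(E)}_2+\mathsf r(E),\qquad\norm{\mathsf r}_{L^2(\R)}\le CY_* .
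\]
Plancherel's theorem yields $d'\norm y_T\le2u\norm y_T+CY_*$, which is \eqref{eq:claim}.

\emph{Step 5: case {\rm(B)}.} In this step $c$ denotes constants depending only on $h_s$, the $S_a$, $\Gamma_0$ and $u$, while $C$ may also depend on $\tau$ and $t_c$. Put $m_k^2:=\sum_{j\le k}\norm{y_j}_T^2$ and $m:=m_N=\norm y_T$. The sample component of \eqref{eq:Y} is
\begin{equation}\label{eq:sample}
\iu\dot y=(h_s+V)y+\ell+F,\qquad\ell:=\tau\sum_a\ket{S_a}\bra{0_a}Y .
\end{equation}
Insert \eqref{eq:lead} into $\ell$. The term with $Y(0)$ is controlled by \eqref{eq:smooth}. The other term is a convolution acting on the $\bra{S_a}y$, with Fourier multiplier bounded by $\tau^2/t_c\le\Gamma_0$. Hence
\begin{equation}\label{eq:ell}
\norm\ell_T\le c\,m_r+CY_*,\qquad\norm{\dot y}_T\le c\,m+CY_* .
\end{equation}
For $|E|\le t_c$ we have $C\,\Gamma(E)\ge\sum_{j\le r}\ket{\zeta_j}\bra{\zeta_j}$, so \eqref{eq:rad} controls $\hat y_1,\dots,\hat y_r$. For $|E|>t_c$ we use $|E|\norm{\hat y(E)}_2\le Y_*+\norm{\widehat{\dot y}(E)}_2$. It follows that
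\begin{equation}\label{eq:mr}
m_r\le\frac c{t_c}\,m+CY_* .
\end{equation}
Let $k>r$ and take $j<k$ from the forcing condition. Multiply row $j$ of \eqref{eq:sample} by $y_k^*$, integrate over $[0,T]$, and integrate by parts in $\dot y_jy_k^*$. The second inequality in \eqref{eq:F} gives
\[
|(h_s)_{jk}|\,\norm{y_k}_T^2\le Y_*^2+m_{k-1}\norm{\dot y}_T+c\,m_{k-1}m+\norm\ell_T\,m .
\]
With \eqref{eq:ell} and $m_r\le m_{k-1}\le m$, this becomes
\begin{equation}\label{eq:mk}
m_k^2\le c\,m_{k-1}m+CY_*(Y_*+m).
\end{equation}
If \eqref{eq:claim} failed, there would be a sequence of solutions and times along which $Y_*/m\to0$. By \eqref{eq:mr} and \eqref{eq:mk}, the numbers $x_k:=\limsup m_k/m$ would satisfy
\[
x_r\le c/t_c,\qquad x_k^2\le c\,x_{k-1}\quad(r<k\le N),\qquad x_N=1 .
\]
We choose $t_*$, in terms of $c$ and $N$ only, so large that this is impossible for $t_c\ge t_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}(a)}
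By Proposition \ref{prop:obs}, Lemma \ref{lem:lin} applies with $Q_v=1$ in a neighbourhood of $\K$. Define $\eps(t)>0$ by
\[
\eps(t)^2:=(1+t)^{-2}+\int_0^t\kappa(s)^2|v(t)-v(t-s)|^2\di s .
\]
We freeze the potential at the final time in Duhamel's formula:
\[
J\big(U(t)-\ex^{-\iu tH(t)}\big)\psi=-\iu\int_0^tJ\ex^{-\iu(t-s)H(t)}\big(V(s)-V(t)\big)\Pi_sU(s)\psi\di s .
\]
By Lemma \ref{lem:lin}(ii), the Cauchy--Schwarz inequality and \eqref{eq:obs}, the right side has norm at most $C\eps(t)\norm\psi$. Lemma \ref{lem:lin}(iv) then gives $\norm{J(U(t)-W_{v(t)}\ex^{-\iu tH_L})}\le C\eps(t)$. So for every bounded $B$ commuting with $H_L$,
\begin{equation}\label{eq:frozen}
\big\|J\big(U(t)BU(t)^*-W_{v(t)}BW_{v(t)}^*\big)J\big\|\le C\norm B\,\eps(t).
\end{equation}

Put $g(v):=\diag(W_vRW_v^*)$. By Lemma \ref{lem:lin}(iii), $\norm g_{C^1}\le C\delta$ near $\K$, and $g=0$ for balanced leads. Since $\rsc_v=f(H_v)+W_vRW_v^*$, we have
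\[
\Phi(v):=v-\lambda\nu\diag\rsc_v=\Phi_0(v)-\lambda\nu g(v).
\]
Taking $B=\rho_i$ in \eqref{eq:frozen} gives
\begin{equation}\label{eq:Phi}
|\Phi(v(t))|\le C\eps(t).
\end{equation}

Let the leads be balanced. Lemma \ref{lem:entropy} and \eqref{eq:obs} show that $\dot v\in L^2([0,\infty))$. Then $v(t)-v(t-s)\to0$ for each $s$, and $\eps(t)\to0$ by dominated convergence. Now \eqref{eq:frozen}, \eqref{eq:Phi} and the compactness of $\K$ prove (a).

\subsection{Proof of Theorem \ref{thm:strong}(b)}
For balanced leads (b) follows from (a), because a continuous curve which approaches a finite set converges.

Let now $\delta$ be small. All constants below are independent of $\delta$. Write $\mathcal E_f=\{v_1^0,\dots,v_l^0\}$. By the inverse function theorem there is $r_0>0$ such that the balls $B(v_i^0,2r_0)$ are disjoint and the following holds for small $\delta$. The map $\Phi$ has exactly one zero $v_i$ in $B(v_i^0,2r_0)$, and $|v-v_i|\le C|\Phi(v)|$ on that ball. On the part of $\K$ outside the balls $B(v_i^0,r_0)$ we have $|\Phi|\ge1/C$.

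Choose smooth cut-offs $\chi_i$, equal to $1$ on $B(v_i^0,r_0)$ and supported in $B(v_i^0,2r_0)$. Put $\mathsf p(v):=\sum_i\chi_i(v)v_i$. Then
\[
|v-\mathsf p(v)|+\norm{\mathsf p'(v)}\le C|\Phi(v)|,\qquad v\in\K .
\]
Set $\bar v(t):=\mathsf p(v(t))$ and $w:=v-\bar v$. By \eqref{eq:Phi},
\begin{equation}\label{eq:split}
\norm w_T\le C\norm\eps_T,\qquad\int_0^T|\dot{\bar v}|\di t\le C\norm\eps_T\norm{\dot v}_T .
\end{equation}
Write $\Delta_sv(t):=v(t)-v(t-s)$. From $|\Delta_sv|^2=\Delta_sv\cdot\Delta_sw+\Delta_sv\cdot\Delta_s\bar v$ and $|\Delta_sv|\le C$ we get
\[
\int_s^T|\Delta_sv|^2\di t\le2s\norm{\dot v}_T\norm w_T+Cs\int_0^T|\dot{\bar v}|\di t\le Cs\norm\eps_T\norm{\dot v}_T .
\]
Since $s\kappa(s)^2$ is integrable, $\norm\eps_T^2\le1+C\norm\eps_T\norm{\dot v}_T$. Hence $\norm\eps_T\le C(1+\norm{\dot v}_T)$.

Now \eqref{eq:frozen} with $B=R$, together with \eqref{eq:work} and \eqref{eq:split}, gives
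\[
|\W(T)|\le\Big|\int_0^Tg(v)\cdot\dot v\di t\Big|+C\delta\norm\eps_T\norm{\dot v}_T\le C\delta\big(1+\norm{\dot v}_T^2\big).
\]
By Lemma \ref{lem:entropy} and \eqref{eq:obs}, $\norm{\dot v}_T^2\le C+C\delta\norm{\dot v}_T^2$. For small $\delta_0$ this shows $\dot v\in L^2([0,\infty))$. As before $\eps(t)\to0$, so $v(t)$ converges to one of the $v_i$, and \eqref{eq:frozen} gives \eqref{eq:limit}. If all $f_a=f$, then $R=0$ and $\rsc_v=f(H_v)$.

\subsection{Proof of Theorem \ref{thm:strong}(c)}
Replace $h_s$ by $h_s+D(\xi)$ with $\xi\in\R^N$. The new map is $v\mapsto\Phi_0(v+\xi)-\xi$. Its zeros are non-degenerate exactly when $\xi$ is a regular value of the smooth map $\Phi_0$. By Sard's theorem this holds for almost every $\xi$.

The map $v\mapsto\diag f(H_v)$ is the gradient of $G(H_v-H_L)$, so its derivative $-\mathsf M(v)$ is symmetric. By \eqref{eq:klein}, $0<\mathsf M(v)\le\norm{f'}_\infty$. We have $\Phi_0(v)-\Phi_0(v')=(1+\lambda\nu\mathsf M)(v-v')$, where $\mathsf M$ is an average of such matrices. Under the positivity hypothesis, $1+\lambda\nu\mathsf M=(\mathsf M^{-1}+\lambda\nu)\mathsf M$ is a product of two positive definite matrices. So $\Phi_0$ is injective and $\Phi_0'$ is invertible. Thus $l=1$ in the proof of (b), and the limit is the only zero of $\Phi$ in $\K$. This zero does not depend on $\rho_s$. \qed

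\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

In the proofs of (a) and (b), $\lambda$ is small and the constants do not depend on it. By \eqref{eq:hartree}, $|v|+|\dot v|\le C\lambda$. We call an operator $B$ \emph{local} if $J^{-1}BJ^{-1}$ is bounded, and call $\norm{J^{-1}BJ^{-1}}$ its local norm.

For small $v$, the matrix $S(E,v)$ is invertible on a fixed neighbourhood of $\Sigma$. The $E_j$ are simple. Hence $H_v$ has exactly $p$ eigenvalues $E_j(v)$, and these and the $\phi_j(v)$ can be taken smooth in $v$. By Lemma \ref{lem:lin}(i) and the exponential decay in \eqref{eq:green}, $v\mapsto J^{-1}\phi_j(v)$ is smooth too. Let $P_v=1-Q_v$ be the projection on the bound states. It is smooth in the local norm, and $J^{-1}Q_vJ$ is bounded. We write $P(t)$, $Q(t)$, $E_j(t)$ and $\phi_j(t)$ for these objects at $v=v(t)$. Thus $P_0$ and $Q_0$ belong to $H$, while $P(0)$ and $Q(0)$ belong to $H(0)$.

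\subsection{An adiabatic estimate}
Put
\[
e(t):=\kappa(t)+\int_0^t\kappa(t-s)|\dot v(s)|\di s .
\]
Let $\tilde U(s,t)$ be the propagator of Kato's generator $\tilde H(t):=H(t)+\iu[\dot P(t),P(t)]$. It satisfies $\tilde U(s,t)Q(t)=Q(s)\tilde U(s,t)$ \cite{Ka}. For every solution of $\iu\dot\psi=\tilde H(s)\psi$ we have
\begin{equation}\label{eq:compare}
\Big\|\frac{\mathrm d}{\mathrm ds}U(s)^*\psi(s)\Big\|\le C|\dot v(s)|\,\norm{J\psi(s)} .
\end{equation}

\begin{lemma}\label{lem:ad}
For all $s,t\ge0$,
\begin{equation}\label{eq:addecay}
\norm{J\tilde U(s,t)Q(t)J}\le C\kappa(t-s).
\end{equation}
Let $B=\bigoplus_ag_a(h_a)\oplus B_s$ be self-adjoint, $|B|_*:=\max_a\norm{g_a}_{C^2(\Sigma)}+\norm{B_s}$ and $B(t):=U(t)BU(t)^*$. Then
\begin{align}
\norm{P(t)B(t)Q(t)J}&\le C|B|_*\,e(t),\label{eq:mixed}\\
\big\|J\big(B(t)-P(t)B(t)P(t)-W_{v(t)}BW_{v(t)}^*\big)J\big\|&\le C|B|_*\,e(t).\label{eq:cont}
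\end{align}
\end{lemma}

\begin{proof}
Assume $|B|_*\le1$. Fix $t$ and $\varphi=Q(t)J\varphi_0$ with $\norm{\varphi_0}\le1$, so that $\norm{J^{-1}\varphi}\le C$. Put
\[
\eta(s):=\tilde U(s,t)\varphi,\qquad\chi(s):=\tilde U(s,0)B\eta(0).
\]
Steps 1 and 2 use only $|v|+|\dot v|\le C\lambda$. They therefore apply to constant potentials as well.

\emph{Step 1: proof of \eqref{eq:addecay}.} Since $P(s)\eta(s)=0$, we have $\eta=Q_0\eta+(P_0-P(s))\eta$. Hence $\norm{J\eta}\le2\norm{JQ_0\eta}$ for small $\lambda$. The local norm of $\tilde H(s)-H$ is $\Or(\lambda)$. Duhamel's formula and Lemma \ref{lem:lin}(ii) give
\[
\norm{J\eta(s)}\le C\kappa(s-t)+C\lambda\Big|\int_t^s\kappa(s-s')\norm{J\eta(s')}\di s'\Big| .
\]
Divide by $\kappa(s-t)$, take the supremum over a bounded interval containing $t$, and use $\kappa*\kappa\le C\kappa$. For small $\lambda$ the last term is absorbed.

\emph{Step 2: we claim that}
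\begin{equation}\label{eq:chi}
\norm{J\chi(s)}\le C\kappa(t-s),\qquad0\le s\le t .
\end{equation}
The vector $B\Pi_s\eta(0)$ has norm at most $C\kappa(t)\le C\kappa(t-s)$. So it suffices to consider the evolution of $\chi_0:=B\Pi_L\eta(0)$. The operator $\Lambda(s):=\tilde H(s)-H_L$ is uniformly local, and
\[
\eta(0)=\ex^{\iu tH_L}\varphi+\iu\int_0^t\ex^{\iu s'H_L}\Lambda(s')\eta(s')\di s' .
\]
The free estimate in Lemma \ref{lem:lin}(ii) and Step 1 give $\norm{J\ex^{-\iu sH_L}\chi_0}\le C\kappa(t-s)$. In particular $\norm{P(s)\tilde U(s,0)\chi_0}=\norm{P(0)\chi_0}\le C\kappa(t)$. The remaining component is
\[
Q(s)\tilde U(s,0)\chi_0=Q(s)\ex^{-\iu sH_L}\chi_0-\iu\int_0^s\tilde U(s,s')Q(s')\Lambda(s')\ex^{-\iu s'H_L}\chi_0\di s' .
\]
Applying \eqref{eq:addecay} to it proves \eqref{eq:chi}.

\emph{Step 3: return to $U$.} By \eqref{eq:compare}, \eqref{eq:addecay} and \eqref{eq:chi}, both $\norm{U(t)^*\varphi-\eta(0)}$ and $\norm{U(t)\chi(0)-\chi(t)}$ are at most $Ce(t)$. Hence
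\begin{equation}\label{eq:step3}
\norm{B(t)\varphi-\chi(t)}\le Ce(t),\qquad\scal\varphi{B(t)\varphi}=\scal{\eta(0)}{B\eta(0)}+\Or(e(t)).
\end{equation}
Since $\norm{P(t)\chi(t)}=\norm{P(0)\chi(0)}\le C\kappa(t)$, this proves \eqref{eq:mixed}.

\emph{Step 4: freezing the potential.} Let $\eta^\circ$ and $\chi^\circ$ be defined like $\eta$ and $\chi$, but for the constant potential $v=v(t)$. Then
\[
\scal{\eta(0)}{B\eta(0)}-\scal{\eta^\circ(0)}{B\eta^\circ(0)}=\Big(\scal{\eta-\eta^\circ}{\chi}+\scal{\chi^\circ}{\eta-\eta^\circ}\Big)\Big|_{s=0}.
\]
The bracket vanishes at $s=t$. The products $\scal\eta\chi$ and $\scal{\chi^\circ}{\eta^\circ}$ are constant in $s$. The derivatives of the other two products are matrix elements of $\tilde H(s)-H(t)$. By Steps 1 and 2, the difference is therefore bounded by
\[
C\int_0^t\kappa(t-s)^2\Big(|\dot v(s)|+\int_s^t|\dot v(s')|\di s'\Big)\di s\le Ce(t).
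\]
Finally consider $\scal{\ex^{\iu sH_v}\varphi}{B\ex^{\iu sH_v}\varphi}$. At $s=t$ it equals $\scal{\eta^\circ(0)}{B\eta^\circ(0)}$. As $s\to\infty$ it tends to $\scal\varphi{W_vBW_v^*\varphi}$, by completeness. Since $[B,H_v]=[B,H_v-H_L]$, its derivative is bounded by
\[
C\norm{J\ex^{\iu sH_v}\varphi}\,\norm{JB\ex^{\iu sH_v}\varphi}\le C\kappa(s)^2,
\]
again by Steps 1 and 2. Integrating over $[t,\infty)$ and using \eqref{eq:step3}, we find that the self-adjoint operator $JQ(t)(B(t)-W_vBW_v^*)Q(t)J$ has norm at most $Ce(t)$. Together with \eqref{eq:mixed} this gives \eqref{eq:cont}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}(a)}
We first derive equations valid for every $p$. Put $b_{jk}(t):=\scal{\phi_j(t)}{\rho(t)\phi_k(t)}$, $b:=(b_{jj})_j$ and $\bod:=(b_{jk})_{j\neq k}$. By \eqref{eq:cont} with $B=\rho_i$,
\begin{equation}\label{eq:decomp}
J\rho(t)J=J\Big(\rho_{v(t),b(t)}+\sum_{j\ne k}b_{jk}(t)\ket{\phi_j(t)}\bra{\phi_k(t)}\Big)J+\Or(e(t)).
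\end{equation}
Insert this into $\dot v=-\iu\lambda\nu\diag[H(t),\rho(t)]$. The vectors $H(t)\zeta_l$ have finite support, and $\rho_{v(t),b(t)}$ commutes with $H(t)$. Thus
\begin{equation}\label{eq:vdot}
\dot v=-\iu\lambda\sum_{j\ne k}\omega_{jk}b_{jk}q_{jk}+\Or\big(\lambda^2|\bod|+\lambda e\big).
\end{equation}
Next, $\dot b_{jk}=-\iu(E_j(t)-E_k(t))b_{jk}+\scal{\dot\phi_j}{\rho\phi_k}+\scal{\phi_j}{\rho\dot\phi_k}$, with $\norm{J^{-1}\dot\phi_j}\le C|\dot v|$. For $j=k$ we split $\dot\phi_j=P\dot\phi_j+Q\dot\phi_j$ and use $\re\scal{\phi_j}{\dot\phi_j}=0$ and \eqref{eq:mixed}. This gives
\begin{equation}\label{eq:bdot}
\dot b_{jk}=-\iu\omega_{jk}b_{jk}+\Or\big(\lambda|\bod|+|\dot v|\big)\quad(j\ne k),\qquad|\dot b|\le C|\dot v|\big(|\bod|+e\big).
\end{equation}
By Lemma \ref{lem:lin}(iii), $v\mapsto\lambda\nu\diag\rho_{v,b}$ is a contraction of $\K$ with constant $\Or(\lambda)$. Its fixed point $\mathsf v(b)$ is Lipschitz in $b\in[0,1]^p$ with constant $\Or(\lambda)$. From \eqref{eq:decomp},
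\begin{equation}\label{eq:slave}
|v(t)-\mathsf v(b(t))|\le C\lambda\big(|\bod(t)|+e(t)\big).
\end{equation}

Let now $p\le1$, so that $\bod$ is absent. Then \eqref{eq:vdot} reads $|\dot v|\le C\lambda e$. The absorption argument of Step 1 gives $|\dot v|\le C\lambda\kappa$ and $e\le C\kappa$. By \eqref{eq:bdot}, $|\dot b|\le C\lambda\kappa^2$. So $b(t)=b_\infty+\Or(\lambda(1+t)^{-2})$ for some $b_\infty$. Now \eqref{eq:slave} and \eqref{eq:decomp} give \eqref{eq:limitb} with $v_\infty=\mathsf v(b_\infty)$ and the stated rate. If $p=1$, then $b_\infty=b(0)+\Or(\lambda)=\scal{\phi_1}{\rho_i\phi_1}+\Or(\lambda)$, and $\Pi_s\phi_1\ne0$ by Lemma \ref{lem:lin}(i).

\subsection{Proof of Theorem \ref{thm:bound}(b)}
If the leads are not balanced we assume $\delta\le1$, so that the constants depend only on $H$, $\nu$ and $f$. Let $\alpha$ run over the pairs $(j,k)$ with $j\ne k$. Put
\[
x_\alpha:=\lambda b_\alpha,\qquad Z^2:=1+\norm x_T^2 .
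\]
Young's inequality gives $\norm e_T\le C(1+\norm{\dot v}_T)$. Hence \eqref{eq:vdot} and \eqref{eq:bdot} imply, for small $\lambda$,
\begin{equation}\label{eq:L2}
\norm{\dot v}_T+\norm e_T\le CZ,\qquad\Big\|\dot v+\iu\sum_\alpha\omega_\alpha x_\alpha q_\alpha\Big\|_T+\sum_\alpha\norm{\dot x_\alpha+\iu\omega_\alpha x_\alpha}_T\le C\lambda Z .
\end{equation}
We shall bound $Z$ uniformly in $T$.

\emph{Step 1: upper bound on $A(T)$.} Let $g(v):=\diag(W_vRW_v^*)$, so that $\norm g_{C^1}\le C\delta$. By \eqref{eq:cont},
\[
\Tr(R(t)\dot V)=\Tr(PR(t)P\dot V)+g(v)\cdot\dot v+\Or(\delta e|\dot v|).
\]
Put $H^{\rm b}(t):=H(t)P(t)$. Its derivative has local norm $\Or(|\dot v|)$, and $P\dot H^{\rm b}P=P\dot VP$, $Q\dot H^{\rm b}Q=0$. Since $H^{\rm b}$ commutes with $H(t)$, \eqref{eq:mixed} gives
\[
\frac{\mathrm d}{\mathrm dt}\Tr(H^{\rm b}R(t))=\Tr(\dot H^{\rm b}R(t))=\Tr(PR(t)P\dot V)+\Or(\delta e|\dot v|).
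\]
Moreover $|\Tr(H^{\rm b}R(t))|\le C\delta$. For the term with $g$ we use \eqref{eq:work} with $\bar v:=\mathsf v(b)$. By \eqref{eq:slave} and \eqref{eq:bdot}, $|w|\le C(|x|+e)$ and $|\dot{\bar v}|\le C|\dot v|(|x|+e)$. Altogether $|\W(T)|\le C\delta Z^2$. By Lemma \ref{lem:entropy},
\begin{equation}\label{eq:upper}
\norm{A(T)-A(0)}_2^2\le C+C\delta Z^2,
\end{equation}
and the last term is absent for balanced leads.

\emph{Step 2: isolating the transitions inside the band.} Put
\[
\eta_{l,t}(s):=\tilde U(s,t)Q(t)\zeta_l,\qquad\Theta:=\sum_l\int_0^T\dot v_l(t)\,\ket{\eta_{l,t}(0)}\bra{\eta_{l,t}(0)}\di t .
\]
We claim that
\begin{equation}\label{eq:Theta}
\norm\Theta_2^2\le\norm{A(T)-A(0)}_2^2+C\lambda Z^2 .
\end{equation}
Fix $l$ and $t$, and write $\eta=\eta_{l,t}$. Put $\xi(s):=U(s)^*\eta(s)$, $A_T(s):=A(T)-A(s)$ and $\tilde e(t):=\int_0^T\kappa(t-s)|\dot v(s)|\di s$. By \eqref{eq:A}, \eqref{eq:compare} and \eqref{eq:addecay},
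\[
\norm{\dot\xi(s)}+\norm{\dot A_T(s)\xi(s)}\le C\kappa(t-s)|\dot v(s)| .
\]
Since $\norm{A_T(s)}\le C$ and $A_T(T)=0$, integration gives $\norm{A_T(s)\xi(s)}\le C\tilde e(t)$ on $[0,T]$. Also
\[
\frac{\mathrm d}{\mathrm ds}\scal\xi{A_T\xi}=-\scal\eta{\dot V\eta}+2\re\scal{\dot\xi}{A_T\xi}.
\]
We integrate this over $[0,T]$ and use $\eta(s)=Q(s)\tilde U(s,0)\eta(0)$:
\[
\scal{\eta(0)}{A_T(0)\eta(0)}=\int_0^T\scal\eta{\dot V\eta}\di s+\Or(\tilde e(t)^2)=\scal{\eta(0)}{\Theta\eta(0)}+\Or(\tilde e(t)^2).
\]
Multiply by $\dot v_l(t)$, sum over $l$ and integrate in $t$. Since $|\dot v|\le C\lambda$ and $\norm{\tilde e}_T\le CZ$, we obtain $\Tr(\Theta A_T(0))=\norm\Theta_2^2+\Or(\lambda Z^2)$. The inequality $2\Tr(\Theta A_T(0))\le\norm\Theta_2^2+\norm{A_T(0)}_2^2$ now gives \eqref{eq:Theta}.

\emph{Step 3: the golden rule.} By definition,
\[
\norm\Theta_2^2=\sum_{l,l'}\int_0^T\!\!\int_0^T\dot v_l(t)\,|\scal{\zeta_l}{\tilde U(t,s)Q(s)\zeta_{l'}}|^2\,\dot v_{l'}(s)\di s\di t .
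\]
Let $\mathsf K_{ll'}(s):=|\scal{\zeta_l}{\ex^{-\iu sH}Q_0\zeta_{l'}}|^2\le C(1+|s|)^{-3}$. Duhamel's formula gives
\[
\norm{\tilde U(t,s)Q(s)-\ex^{-\iu(t-s)H}Q_0}\le C\lambda(1+|t-s|).
\]
So the kernel above differs from $\mathsf K_{ll'}(t-s)$ by at most
\[
C\kappa(t-s)\min\big\{\kappa(t-s),\lambda(1+|t-s|)\big\}\le C\lambda^{1/2}(1+|t-s|)^{-7/4}.
\]
Extend $x_\alpha$ by zero outside $[0,T]$. By Young's inequality and \eqref{eq:L2},
\[
\norm\Theta_2^2=\sum_{\alpha,\alpha'}\omega_\alpha\omega_{\alpha'}\int_\R\!\int_\R\overline{x_\alpha(t)}\,\scal{q_\alpha}{\mathsf K(s)q_{\alpha'}}\,x_{\alpha'}(t-s)\di s\di t+\Or(\lambda^{1/2}Z^2).
\]
From \eqref{eq:L2}, and from $|x_\alpha|\le\lambda$ near the ends of the interval,
\[
\norm{x_\alpha(\cdot-s)-\ex^{\iu\omega_\alpha s}x_\alpha}_{L^2(\R)}\le C\lambda|s|Z+C\lambda|s|^{1/2}.
\]
The first moment of $\mathsf K$ is finite. So we may replace $x_{\alpha'}(t-s)$ by $\ex^{\iu\omega_{\alpha'}s}x_{\alpha'}(t)$ at a cost $\Or(\lambda Z^2)$.

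For $\alpha\ne\alpha'$, integrating $\frac{\mathrm d}{\mathrm dt}(\overline{x_\alpha}x_{\alpha'})$ and using \eqref{eq:L2} gives $(\omega_\alpha-\omega_{\alpha'})\int_0^T\overline{x_\alpha}x_{\alpha'}\di t=\Or(\lambda Z^2)$. The frequencies are distinct, so these terms are $\Or(\lambda Z^2)$.

For $\alpha=\alpha'$ we use $\Pi_s\ex^{-\iu sH}Q_0\Pi_s=\int\ex^{-\iu sE}\sigma(E)\di E$, which follows from Lemma \ref{lem:lin}(iii). It gives
\[
\scal{q}{\mathsf K(s)q}=\iint\ex^{-\iu s(E'-E)}\Tr\big(D(q)^*\sigma(E')D(q)\sigma(E)\big)\di E\di E' .
\]
By Fourier inversion, $\int_\R\ex^{\iu\omega_\alpha s}\scal{q_\alpha}{\mathsf K(s)q_\alpha}\di s=\gamma_\alpha$. We conclude that
\begin{equation}\label{eq:lower}
\norm\Theta_2^2=\sum_\alpha\omega_\alpha^2\gamma_\alpha\norm{x_\alpha}_T^2+\Or(\lambda^{1/2}Z^2).
\end{equation}

\emph{Step 4: conclusion.} No $\omega_\alpha$ vanishes, because $\omega_{jk}\neq\omega_{kj}$. Combining \eqref{eq:upper}, \eqref{eq:Theta} and \eqref{eq:lower} gives
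\[
Z^2\le C+C(\delta+\lambda^{1/2})Z^2,
\]
where $\delta$ is absent for balanced leads. For small $\delta_0$ and $\lambda_1$ we get $Z\le C$ for all $T$. Hence $\dot v$ and $e$ are square integrable on $[0,\infty)$, and
\[
\int_0^\infty|\bod(t)|^2\di t\le C\lambda^{-2}.
\]
Since $\bod$ is Lipschitz, $\bod(t)\to0$. Also $e(t)\to0$, because a convolution of two $L^2$ functions vanishes at infinity. By \eqref{eq:bdot}, $\dot b$ is integrable, so $b(t)$ has a limit $b_\infty$. Now \eqref{eq:slave} and \eqref{eq:decomp} give \eqref{eq:limitb}.

\subsection{Proof of Theorem \ref{thm:bound}(c)}
Let $\mathcal S$ be the span of the $S_a$. The matrix $S(E)-(h_s-E)$ maps into $\mathcal S$. Hence, for all but finitely many $E\in\Sigma$, the range of $\sigma(E)$ is $S(E)^{-1}\mathcal S=(h_s-E)^{-1}\mathcal S$. If $\gamma_{jk}=0$, then $\sigma(E+\omega_{jk})^{1/2}D(q_{jk})\sigma(E)^{1/2}=0$ for all $E$. Since $|\omega_{jk}|<4t_c$, the rational function
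\[
E\mapsto\scal{S_a}{(h_s-E-\omega_{jk})^{-1}D(q_{jk})(h_s-E)^{-1}S_{a'}}
\]
then vanishes on an interval, hence identically. Multiplying by $E^2$ and letting $E\to\infty$ gives $\scal{S_a}{D(q_{jk})S_{a'}}=0$ for all $a,a'$. \qed

\section{Proofs of Proposition \ref{prop:six} and of the corollaries}\label{sec:cor}

\subsection{Proof of Proposition \ref{prop:six}}
Put $\vartheta:=\lambda|\nu|_1M<\frac12$ and $\K_1:=\{v:\sum_j|v_j|\le\lambda|\nu|_1\}$. The entries of $S(E)^{-1}$ are bounded by $M$. So for $v\in\K_1$ the matrix $S(E)^{-1}D(v)$ has norm at most $\vartheta$ on $\ell^\infty$, and $S(E,v)$ is invertible for all real $E$. Lemma \ref{lem:lin} applies with $Q_v=1$. By Brouwer's theorem, $v\mapsto\lambda\nu\diag\rsc_v$ has a fixed point $v^*\in\K_1$, which we choose independently of $\rho_s$.

The unit vectors $\psi_k(t):=U(t)^*\zeta_k$ satisfy, as in \cite{CM},
\[
\psi_k(t)=\ex^{\iu tH}\zeta_k+\iu\sum_j\int_0^t\scal{\zeta_j}{\ex^{\iu(t-s)H}\zeta_k}\,v_j(s)\psi_j(s)\di s .
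\]
The vectors $\psi_k^\circ(t):=\ex^{\iu tH_{v^*}}\zeta_k$ satisfy the same equation with $v^*$ in place of $v(s)$. Let $\Delta:=\max_k\limsup_{t\to\infty}\norm{\psi_k-\psi_k^\circ}$. Since $\norm{\rho_i-\frac12}\le\frac12$,
\[
|n_k(t)-\scal{\psi_k^\circ}{\rho_i\psi_k^\circ}|\le\norm{\psi_k-\psi_k^\circ}.
\]
By Lemma \ref{lem:lin}(iv), $\scal{\psi_k^\circ}{\rho_i\psi_k^\circ}\to\scal{\zeta_k}{\rsc_{v^*}\zeta_k}$. Hence $\sum_j\limsup|v_j(t)-v_j^*|\le\lambda|\nu|_1\Delta$. Subtracting the two integral equations gives $\Delta\le2\vartheta\Delta$. So $\Delta=0$ and $v(t)\to v^*$. Finally,
\[
\norm{J(U(t)-\ex^{-\iu tH_{v^*}})}\le C\int_0^t\kappa(t-s)|v(s)-v^*|\di s\to0,
\]
and Lemma \ref{lem:lin}(iv) gives $\rho(t)\to\rsc_{v^*}$. The last assertion is the intertwining property of $W_{v^*}$. \qed

\subsection{Proof of Corollary \ref{cor:LB}}
Let $v=v_\infty$. Since $I_a=\iu[H_v,\Pi_a]$, the eigenvectors of $H_v$ carry no current. The limit is therefore $\Tr(W_v\rho_iW_v^*I_a)$, the steady current of the linear Hamiltonian $H_v$. By the linear Landauer--B\"uttiker theorem \cite{AJPP,N}, it equals $2\pi\sum_{a'\neq a}\int_\Sigma(f_{a'}-f_a)|T_{aa'}|^2\di E$, where $1-2\pi\iu T(E)$ is the scattering matrix of the pair $H_v,H_L$. For $a\ne a'$ one has $|T_{aa'}(E)|^2=\mathcal T_{aa'}(E,v)$; see the end of \cite[Appendix B]{CM}, with $h_s+D(v)$ in place of $h_s$. \qed

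\subsection{Proof of Corollary \ref{cor:zero}}
Take $f=f_a$. By Lemma \ref{lem:entropy}, $UH_LU^*-H_L=H(t)-H_L-UAU^*$ is bounded in Hilbert--Schmidt norm. The spectral representation used for \eqref{eq:klein} also gives $\norm{f(B+A)-f(B)}_2\le\norm{f'}_\infty\norm A_2$. As $\rho_i-f(H_L)$ has finite rank, $\norm{\rho(t)-\rho_i}_2\le C$.

Let $T\ge1$. Let $\chi$ be the multiplication by a function on lead $a$ which vanishes up to the end of the support of $L_a$, rises linearly over the next $\lceil T\rceil$ sites, and then equals $1$. Put $O:=\Pi_a-\chi$. Then
\[
I_a=\iu[H(t),O]+\iu[h_a,\chi],\qquad\norm O_2\le CT^{1/2},\qquad\norm{[h_a,\chi]}_2\le CT^{-1/2}.
\]
Moreover $\Tr(\rho_i[h_a,\chi])=-\Tr(\rho_i[h_a,O])=0$. Therefore
\[
\int_0^T\Tr(\rho(t)I_a)\di t=\Tr\big((\rho(T)-\rho_i)O\big)+\iu\int_0^T\Tr\big((\rho(t)-\rho_i)[h_a,\chi]\big)\di t=\Or(T^{1/2}),
\]
as claimed. \qed

\appendix
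\section{Dispersive estimates for the frozen Hamiltonians}\label{app}

We need a weighted version of \cite[Proposition B.4]{CM} which allows bound states and is uniform in the potential. The argument is standard. For $\im z\ge0$ write $z=2t_c\cos\theta$ with $|\ex^{-\iu\theta}|\le1$, and $\theta\in[0,\pi]$ when $z\in\Sigma$. The Green function of a lead (compare \cite[Lemma B.1]{CM}) is
\begin{equation}\label{eq:green}
\scal{n}{(h_a-z)^{-1}n'}=\scal{n'}{(h_a-z)^{-1}n}=-\frac{\ex^{-\iu(n+1)\theta}}{t_c}\,\frac{\sin((n'+1)\theta)}{\sin\theta},\qquad n\ge n' .
\end{equation}
Put $\Xi(z):=\Pi_s-(H_L-z)^{-1}h_\tau\Pi_s$.

\begin{lemma}\label{lem:lin}
Suppose that $S(E,v)$ is invertible for all $E\in\Sigma$ and all $v$ in a compact set. Let $Q_v$ be the spectral projection of $H_v$ on $\Sigma$. The following hold uniformly for $v$ in a neighbourhood of that set.

\noindent{\rm(i)} $Q_v=W_vW_v^*$. The spectrum of $H_v$ outside $\Sigma$ consists of finitely many eigenvalues, namely the $E$ at which $S(E,v)$ is singular. The eigenvectors satisfy $\phi=\Xi(E)\phi$.

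\noindent{\rm(ii)} $\norm{J\ex^{-\iu tH_v}Q_vJ}\le C\kappa(t)$ and $\norm{Jg(h_a)\ex^{-\iu th_a}\Pi_aJ}\le C\norm g_{C^2(\Sigma)}\kappa(t)$ for $t\in\R$.

\noindent{\rm(iii)} The map $v\mapsto JW_v$ is smooth in norm. For bounded $B=\bigoplus_ag_a(h_a)\oplus B_s$,
\[
\Pi_sW_vBW_v^*\Pi_s=\tau^2\sum_a\int_\Sigma g_a(E)\varrho_a(E)\,\ket{S(E,v)^{-1}S_a}\bra{S(E,v)^{-1}S_a}\di E .
\]

\noindent{\rm(iv)} If $Q_v=1$, then $\norm{J(\ex^{-\iu tH_v}-W_v\ex^{-\iu tH_L})}\le C(1+t)^{-1}$ for $t\ge0$.
\end{lemma}

\begin{proof}
The Feshbach formula reads
\[
(H_v-z)^{-1}=(H_L-z)^{-1}\Pi_L+\Xi(z)S(z,v)^{-1}\Xi(\bar z)^* .
\]
By \eqref{eq:green}, its matrix elements between finitely supported vectors stay bounded as $z$ approaches a real neighbourhood of $\Sigma$. So the spectrum there is absolutely continuous, and completeness gives $Q_v=W_vW_v^*$. The rest of (i) follows by solving the eigenvalue equation on the leads, and from the finite rank of $H_v-H_L$.

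Let $\Psi^0_{a,\theta}(n):=\sqrt{2/\pi}\,\sin((n+1)\theta)$ on lead $a$, and $E=2t_c\cos\theta$. The stationary representation of the wave operator (see \cite{Y,N} and \cite[Appendix B]{CM}) is
\[
W_v\psi=\sum_a\int_0^\pi\Psi_{a,\theta}\,\scal{\Psi^0_{a,\theta}}{\psi}\di\theta,\qquad\Psi_{a,\theta}:=\Psi^0_{a,\theta}-\tau\scal{L_a}{\Psi^0_{a,\theta}}\,\Xi(E+\iu0)S(E,v)^{-1}S_a .
\]
The vector $J\Psi_{a,\theta}$ is smooth in $v$, uniformly in $\theta$. Also $|\scal{L_a}{\Psi^0_{a,\theta}}|^2\di\theta=\varrho_a(E)\,|\mathrm dE|$. This proves (iii).

The quotient $\sin((n+1)\theta)/\sin\theta$ is a sum of $n+1$ exponentials with frequencies at most $n$. With \eqref{eq:green}, this shows that the $j$-th derivative of $\Psi_{a,\theta}(n)/\sin\theta$ is $\Or((1+n)^{j+1})$. Hence $J\Psi_{a,\theta}/\sin\theta$ and $J\Psi^0_{a,\theta}/\sin\theta$ are $C^2$ on $[0,\pi]$ with values in the Hilbert space. Every matrix element between unit vectors of the operators in (ii) therefore has the form
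\[
\int_0^\pi\ex^{-2\iu tt_c\cos\theta}\sin^2\theta\,G(\theta)\di\theta=\frac{\iu}{2tt_c}\int_0^\pi\ex^{-2\iu tt_c\cos\theta}\big(\sin\theta\,G(\theta)\big)'\di\theta ,
\]
with $\norm G_{C^2}$ bounded by $C$ and by $C\norm g_{C^2}$ respectively. The critical points of $\cos\theta$ are non-degenerate. By van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Ste}, the last integral is at most $C|t|^{-1/2}\norm G_{C^2}$. This proves (ii).

For (iv), $\norm{J\ex^{-\iu tH_v}\Pi_s}\le C\kappa(t)$ by (ii), and
\[
J\big(W_v-\ex^{-\iu tH_v}\ex^{\iu tH_L}\Pi_L\big)\psi=-\iu\tau\sum_a\int_t^\infty J\ex^{-\iu sH_v}S_a\,\scal{L_a}{\ex^{\iu sh_a}\Pi_a\psi}\di s .
\]
By (ii), \eqref{eq:smooth} and the Cauchy--Schwarz inequality, the right side has norm at most $C(\int_t^\infty\kappa^2)^{1/2}\norm\psi\le C(1+t)^{-1}\norm\psi$.
\end{proof}

\end{document}
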